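\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{{\hat{\mathfrak{g}}}}
\newcommand{\borel}{\mathfrak{b}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\cent}{\mathfrak{c}}
\newcommand{\Sc}{S_{\mathfrak{c}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bdt}{\mathbf{t}}
\newcommand{\bda}{\mathbf{a}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Mod}{\operatorname{Mod}}
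\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large \bf Simple Toroidal Vertex Algebras\\ and Their Modules at Arbitrary Level}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kong, Li, Tan and Wang associated to the $r$-loop algebra of an affine Lie algebra $\gh$ a family of simple toroidal vertex algebras $L(\psi,0)$, and found the defining relations and the irreducible modules of its integrable members. We remove the integrability assumption. Each $\psi$ determines a closed subscheme of $(\C^\times)^r$, possibly non-reduced and of positive dimension. We prove that, apart from the linear relations given by the ideal of this subscheme, all relations of $L(\psi,0)$ come from simple affine vertex algebras, one for each reduced isolated point. This follows from a determination of the maximal graded ideal of the universal affine vertex algebra of $\g\otimes A$, for any commutative algebra $A$ with a non-degenerate trace. For every $\psi$ we then characterize all $L(\psi,0)$-modules, and we classify and construct the irreducible modules with finite-dimensional top. In the integrable case, we identify the whole module category with that of a finite product of Laurent polynomial rings.
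\end{abstract}

\section{Introduction}

Fix a finite-dimensional complex simple Lie algebra $\g$, with highest root $\theta$ and invariant form normalized by $\la\theta,\theta\ra=2$, and write $\gh=\g\otimes\C[t_0^{\pm1}]\oplus\C\cent$. To each level $\ell\in\C$ belong a universal vertex algebra $V_\gh(\ell,0)$ and its graded simple quotient $L_\gh(\ell,0)=V_\gh(\ell,0)/N_\ell$ (see \cite{FZ}, \cite{LL}). Much is known about the ideal $N_\ell$. When $\ell$ is a positive integer, it is generated by $e_\theta(-1)^{\ell+1}\vac$, and the modules which it annihilates are the integrable ones (see \cite{FZ}, \cite{DLM}). Gorelik and Kac \cite{GK} proved that $N_\ell\neq0$ precisely when
\begin{equation}\label{GKcond}
r^\vee(\ell+h^\vee)\in\mathbb{Q}_{\ge0}\setminus\{1,\tfrac12,\tfrac13,\dots\},
\end{equation}
where $h^\vee$ is the dual Coxeter number and $r^\vee$ the lacing number. Recently Jiang, Song and Wu \cite{JSW} determined the weights of a minimal system of generators of $N_\ell$ at all non-critical levels.

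Toroidal vertex algebras, introduced by Li, Tan and Wang \cite{LTW}, play a similar role for the Lie algebra
\[
\tau=\gh\otimes L_r,\qquad L_r=\C[t_1^{\pm1},\dots,t_r^{\pm1}],\quad r\ge1.
\]
Here the level is replaced by a graded homomorphism $\psi$ from the symmetric algebra $\Sc=S(\cent\otimes L_r)$ to $L_r$ with graded simple image. It has the form
\[
\psi(\cent\otimes\bdt^\m)=\gamma(\bdt^\m)\bdt^\m\qquad(\m\in\Z^r)
\]
for a linear functional $\gamma$ on $L_r$. Kong, Li, Tan and Wang \cite{KLTW} constructed a toroidal vertex algebra $V(\psi,0)$, its simple quotient $L(\psi,0)$, and a simple quotient vertex algebra $L^0(\psi,0)$ of the latter. They showed that $L(\psi,0)$ is integrable exactly when $\gamma(\bdt^\m)=\sum_{i=1}^s\ell_i\bda_i^\m$ with positive integers $\ell_i$ and points $\bda_i\in(\C^\times)^r$. For these $\psi$ they gave defining relations, characterized the modules, and listed the irreducible ones (\cite{KLTW}, Proposition 6.9 and Theorems 6.10, 6.13).

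In the present paper we treat every $\psi$. Let $I_\gamma$ be the largest ideal of $L_r$ on which $\gamma$ vanishes, and write
\[
A=L_r/I_\gamma=\C e_1\oplus\cdots\oplus\C e_s\oplus A',\qquad \ell_i=\gamma(e_i),
\]
where the $e_i$ are idempotents and the algebra $A'$ has no one-dimensional direct factor. Let $\Lambda\subset\Z^r$ be the support of the image of $\psi$. Our main result (Theorem \ref{structure}) is that
\begin{equation}\label{intro-main}
\begin{split}
L^0(\psi,0)&\cong L_\gh(\ell_1,0)\otimes\cdots\otimes L_\gh(\ell_s,0)\otimes V_{A'},\\
L(\psi,0)&\cong\bigoplus_{\m\in\Z^r}L^0(\psi,0)[\m]\otimes\bdt^\m.
\end{split}
\end{equation}
Here $V_{A'}$ is the \emph{universal} affine vertex algebra of $\g\otimes A'$, and $[\m]$ refers to a natural $\Z^r/\Lambda$-grading. Thus components of positive dimension and non-reduced points of $\operatorname{Spec}A$ never contribute a non-linear relation. In particular, $V(\psi,0)$ is already simple unless the numbers $\gamma(\bdt^\m)$ satisfy a non-trivial linear recurrence with constant coefficients.

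From (\ref{intro-main}) we obtain a necessary and sufficient condition for a $\tau$-module to be an $L(\psi,0)$-module (Theorem \ref{allmodules}). The irreducible modules are twists of irreducible $L^0(\psi,0)$-modules, and we decide when two twists are isomorphic (Theorem \ref{twists}). Those which are $\N$-gradable are classified by their tops, and those with finite-dimensional top are constructed explicitly (Theorem \ref{ordinary}). For integrable $\psi$ we classify all modules, irreducible or not (Theorem \ref{integrable}).

These answers are expressed in terms of the ideals $N_\ell$ and the modules for $L_\gh(\ell,0)$. This cannot be avoided, since a constant $\gamma(\bdt^\m)=\ell\neq0$ gives $L(\psi,0)=L_\gh(\ell,0)\otimes L_r$. We give no explicit list of the infinite-dimensional tops; when $A'\ne0$, every irreducible $\g$-module occurs as a top.

The main difficulty is the simplicity of $V_{A'}$. When $A'$ is infinite-dimensional, so are the homogeneous subspaces of positive weight, and neither a Shapovalov determinant nor the Sugawara vector is available. We argue in two steps, which work for any commutative algebra with a non-degenerate trace. First we construct annihilation operators which act on a given vector as if $\g$ were abelian. This confines each singular vector to a finite-dimensional ideal of the algebra. Then we attach to that ideal a partial Sugawara operator and compute its eigenvalues.

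Several earlier results are close to ours. In \cite{KLTW} (Lemma 4.26), $L^0(\psi,0)$ is identified with the simple quotient of an affine vertex algebra of $\g\otimes A$, without a description of the kernel, and the first line of (\ref{intro-main}) is proved when $A'=0$ (Proposition 4.28). For exp-polynomial highest weights, which correspond to $\dim A<\infty$, Rao and Futorny \cite{RF}, continuing \cite{R}, factored irreducible modules over coprime ideals and described the components of the loop modules as eigenspaces of a finite group. The second line of (\ref{intro-main}) is of this type. Irreducibility criteria for Verma modules were obtained by Wilson \cite{W} for truncated current algebras, and by Savage \cite{S} for Virasoro algebras over infinite-dimensional domains. Our first step uses a form of a lemma of Amitsur \cite{A}. The operator in our second step is modelled on the Sugawara construction, which for Takiff algebras is found in \cite{BR} and \cite{Q}.

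The plan is the following. Section 2 contains the commutative algebra, and Section 3 the theorems on induced modules for $\gh\otimes A$. In Section 4 we determine $L(\psi,0)$, and in Section 5 its modules. Section 6 is devoted to the integrable case.

\section{Commutative algebras with a non-degenerate trace}

In this section and the next, $A$ is any commutative associative algebra over $\C$ with identity, and $\gamma$ is a linear functional on $A$ such that the form $(a,b)\mapsto\gamma(ab)$ is non-degenerate. We allow $A=0$.

For a subspace $B$, let $B^\perp$ be its orthogonal space. If $B$ is an ideal, then $B^\perp$ is an ideal and $BB^\perp=0$. If $B$ is finite-dimensional, the natural map $A\to B^*$ is onto and $B^\perp$ is cofinite, that is, of finite codimension. If $B$ is cofinite, then $B^\perp$ is finite-dimensional.

\begin{de}
Denote by $F$ the sum of all finite-dimensional ideals of $A$. An \emph{atom} of $A$ is a non-zero idempotent $e$ with $Ae=\C e$.
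\end{de}

Distinct atoms have product zero, and $\gamma(e)\neq0$ for each atom $e$. A Noetherian algebra has only finitely many atoms. Note that $N^\perp\subset F$ for every cofinite ideal $N$. In this section a bar denotes the image in $A/F$.

We begin with a variant of Amitsur's lemma on locally linearly dependent operators (see \cite{A}, \cite{BS}).

\begin{lem}\label{amitsur}
Let $H$ be a finite-dimensional space of linear maps $X\to Y$ whose non-zero members have infinite rank. Let $X_0$ be a non-empty affine subspace of finite codimension in $X$. Then there is $x\in X_0$ such that $hx\ne0$ for all non-zero $h\in H$.
\end{lem}

\begin{proof}
Choose $x\in X_0$ with $\dim Hx$ maximal, and let $h_1x,\dots,h_qx$ be a basis of $Hx$. Suppose $hx=0$ with $h\ne0$. As $h$ has infinite rank, there is $y\in X_0-x$ with $hy\notin Hx$. For all but finitely many $c\in\C$, the vectors $h_1(x+cy),\dots,h_q(x+cy),hy$ are linearly independent. Since $h(x+cy)=c\,hy$, this contradicts the choice of $x$.
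\end{proof}

\begin{lem}\label{onestep}
Let $B\subset A$ be a finite-dimensional subspace, $N$ a cofinite ideal, and $\phi\in B^*$ a functional vanishing on $B\cap F$. Then there is $a\in N$ such that $\gamma(ab)=\phi(b)$ for $b\in B$ and $\overline{Ba}\cap\overline B=0$.
\end{lem}

\begin{proof}
Let $H_0$ be the space of elements of $\overline B$ which generate a finite-dimensional ideal of $\overline A$, and write $\overline B=H_0\oplus H$. The annihilator of $H_0$ in $A$ is a cofinite ideal, so after shrinking $N$ we may assume $NH_0=0$.

The image of $N\to B^*$ consists of the functionals vanishing on $B\cap N^\perp$. It contains $\phi$, because $N^\perp\subset F$. Hence
\[
X_0=\{a\in N\mid\gamma(ab)=\phi(b)\text{ for all }b\in B\}
\]
is a non-empty affine subspace of finite codimension in $A$. Multiplication by a non-zero element of $H$ is a map $A\to\overline A/\overline B$ of infinite rank. By Lemma \ref{amitsur} there is $a\in X_0$ with $ah\notin\overline B$ for all non-zero $h\in H$. As $aH_0=0$, this $a$ has both properties.
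\end{proof}

For elements $a_1,\dots,a_k$ of $A$ and $S\subset\{1,\dots,k\}$, put $a_S=\prod_{i\in S}a_i$. The next result says that the pairings of the $a_i$ with $B$ can be prescribed while all their higher products remain orthogonal to $B$.

\begin{prop}\label{independent}
Let $B$ and $N$ be as in Lemma \ref{onestep}, and let $\phi_1,\dots,\phi_k\in B^*$ vanish on $B\cap F$. Then there are $a_1,\dots,a_k\in N$ such that for all $b\in B$,
\[
\gamma(a_ib)=\phi_i(b)\quad(1\le i\le k),\qquad\gamma(a_Sb)=0\quad(|S|\ge2).
\]
\end{prop}

\begin{proof}
We choose the $a_i$ successively, subject to the additional requirement
\[
\overline{D_j}\cap\overline B=0,\qquad\text{where}\quad D_j=\sum_{\emptyset\ne S\subset\{1,\dots,j\}}Ba_S.
\]
We start from $D_0=0$. Suppose that $a_1,\dots,a_j$ have been chosen. View $\phi_{j+1}$ as a functional on $\overline B$, extend it by zero on $\overline{D_j}$, and pull it back to $B'=B+D_j$. Let $a_{j+1}$ be given by Lemma \ref{onestep} for $B'$ and this functional. Then $\gamma(a_{j+1}b)=\phi_{j+1}(b)$ on $B$ and $\gamma(a_{j+1}D_j)=0$. Moreover, $D_{j+1}=D_j+B'a_{j+1}$ and the sum $\overline B+\overline{D_j}+\overline{B'a_{j+1}}$ is direct. So $\overline{D_{j+1}}\cap\overline B=0$.
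\end{proof}

Now let $E$ be a finite-dimensional ideal of $A$, and let $E_0$ be the ideal of its nilpotent elements. Choose a basis $\{b_j\}$ of $E$ and elements $b^j\in A$ with $\gamma(b_ib^j)=\delta_{ij}$. Then
\begin{equation}\label{dual}
c=\sum_j\gamma(cb^j)b_j\quad(c\in E),\qquad a-\sum_j\gamma(ab_j)b^j\in E^\perp\quad(a\in A).
\end{equation}
Set
\[
\varepsilon=\sum_jb_jb^j\in E,\qquad\Delta(b)=\sum_jb_j\otimes bb^j\in E\otimes E\quad(b\in E).
\]

\begin{lem}\label{coproduct}
Let $b\in E$.

{\rm(a)} The tensor $\Delta(b)$ is symmetric, and $\Delta(b)\equiv\sum_jbb_j\otimes b^j$ modulo $E\otimes E^\perp$.

{\rm(b)} If $E$ contains no atom, then $\varepsilon\in E_0$ and $\Delta(b)\in E_0b\otimes E+Ab\otimes E_0$.
\end{lem}

\begin{proof}
(a) By (\ref{dual}), pairing $\Delta(b)$ with $a\otimes a'$ gives $\gamma(aa'b)$, which is symmetric in $a$ and $a'$. Pairing only the second factor with $c\in E$ gives $bc$, both for $\Delta(b)$ and for $\sum_jbb_j\otimes b^j$.

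(b) Let $\chi:A\to\C$ be an algebra homomorphism. We claim that
\begin{equation}\label{chi}
\chi(\varepsilon)=0,\qquad(1\otimes\chi)\Delta(b)\in E_0b.
\end{equation}
This is clear if $\chi(E)=0$. Otherwise $\chi(E^\perp)=0$, since $EE^\perp=0$. By (\ref{dual}), the element $c=\sum_j\chi(b^j)b_j$ of $E$ satisfies $\gamma(ac)=\chi(a)$ for all $a\in A$. Non-degeneracy then gives $ac=\chi(a)c$. If $\chi(c)$ were non-zero, $c/\chi(c)$ would be an atom. Hence $\chi(c)=0$ and $c^2=0$. Now $\chi(\varepsilon)=\chi(c)=0$ and $(1\otimes\chi)\Delta(b)=\chi(b)c=cb$, proving (\ref{chi}).

A non-nilpotent element of $E$ has a non-zero eigenvalue on $E$, and $A$ has a common eigenvector in the corresponding eigenspace. So $E_0$ is the common kernel in $E$ of all the $\chi$, and these span $(E/E_0)^*$. In particular $\varepsilon\in E_0$. By symmetry $\Delta(b)\in Ab\otimes E$, and by (\ref{chi}) its image in $(Ab/E_0b)\otimes(E/E_0)$ is zero.
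\end{proof}

\section{Induced modules for $\gh\otimes A$}

In this section we locate the singular vectors in induced modules, and determine the maximal graded submodule of the vacuum module.

Put $\borel=\g\otimes\C[t_0]$ and $\nil_\pm=\g\otimes t_0^{\pm1}\C[t_0^{\pm1}]$, where in the last expression $\C[t_0^{\pm1}]$ stands for $\C[t_0]$ or $\C[t_0^{-1}]$ according to the sign. Write $x_a(n)=x\otimes t_0^n\otimes a$. A $\gh\otimes A$-module is \emph{of level $\gamma$} if each $\cent\otimes a$ acts as $\gamma(a)$. On such a module,
\begin{equation}\label{bracket}
[x_a(m),y_b(n)]=[x,y]_{ab}(m+n)+m\delta_{m+n,0}\la x,y\ra\gamma(ab).
\end{equation}
A vector is \emph{singular} if it is annihilated by $\nil_+\otimes A$.

For a $\g\otimes A$-module $U$, let $\nil_+\otimes A$ act on $U$ by zero and $\cent\otimes a$ by $\gamma(a)$, and form
\[
M_A(U)=\U(\gh\otimes A)\otimes_{\U((\borel+\C\cent)\otimes A)}U\cong\U(\nil_-\otimes A)\otimes U.
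\]
This module is $\N$-graded by \emph{weight}: the \emph{top} $U$ has weight $0$, and $x_a(-n)$ has weight $n$. Let $L_A(U)$ be its quotient by the largest graded submodule lying in positive weights. Among the graded quotients with top $U$, it is the only one without non-zero singular vectors of positive weight.

Every non-zero submodule of $L_A(U)$, graded or not, contains a non-zero singular vector and therefore meets $U$. It follows that $U\mapsto L_A(U)$ is a bijection between the isomorphism classes of irreducible $\g\otimes A$-modules and those of irreducible $\N$-gradable modules of level $\gamma$. For $A=\C$ and $\gamma(1)=\ell$ we write $L_\gh(\ell,U)$.

Set $V_A=M_A(\C)$. This is the universal affine vertex algebra of level one of $\g\otimes A$, for the form $\la x,y\ra\gamma(ab)$ (see \cite{LL}, Section 6.2). Its graded simple quotient is $L_A(\C)$.

We call $U$ an \emph{evaluation module} if $(\g\otimes J)U=0$, where $J$ is the intersection of the kernels of finitely many homomorphisms $A\to\C$. Such an ideal $J$ is cofinite and contains all nilpotent elements. There is no restriction on $\dim U$.

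\begin{lem}\label{wick}
Let
\[
X=x^1_{a_1}(n_1)\cdots x^k_{a_k}(n_k),\qquad Y=y^1_{c_1}(-m_1)\cdots y^l_{c_l}(-m_l),
\]
where $n_i,m_j>0$, $\sum n_i=\sum m_j$ and $l\le k$. Assume that $\gamma(a_Sc_{S'})=0$ whenever $|S|\ge2$ and $S'\ne\emptyset$. Then in $V_A$ we have $XY\vac=0$ if $l<k$, while for $l=k$,
\begin{equation}\label{wickformula}
XY\vac=\sum_{\sigma\in S_k}\prod_{i=1}^kn_i\,\delta_{n_i,m_{\sigma(i)}}\la x^i,y^{\sigma(i)}\ra\,\gamma(a_ic_{\sigma(i)})\,\vac.
\end{equation}
\end{lem}

\begin{proof}
Compute $XY\vac$ by repeatedly moving the rightmost factor of non-negative mode one step to the right; a term vanishes when such a factor reaches $\vac$. By (\ref{bracket}), each step yields three terms, in which the two factors are respectively interchanged, merged into one factor, or contracted to a scalar. In the end only scalar multiples of $\vac$ remain.

Each final term determines a partition of the $k+l$ original factors into blocks, one for each contraction. The modes in a block have sum zero, so the block contains a non-empty set $S$ of factors of $X$ and a non-empty set $S'$ of factors of $Y$. It contributes a multiple of $\gamma(a_Sc_{S'})$. In a non-zero term, therefore, $|S|=1$ for all blocks, and there are $k$ blocks. This forces $l=k$ and $|S'|=1$ for all blocks, so that no merging has occurred.

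The terms without merging are those obtained when the bracket of $\g$ is replaced by zero. In that case the $x_a(n)$, $n>0$, act as derivations of a polynomial algebra, which gives (\ref{wickformula}).
\end{proof}

The following is the first of the two steps.

\begin{prop}\label{confine}
Let $U$ be an evaluation module and $W$ any quotient of $M_A(U)$. Then each singular vector of $W$ lies in the image of $\U(\nil_-\otimes E)U$ for some finite-dimensional ideal $E$ of $A$.
\end{prop}

\begin{proof}
Write $A=C\oplus F$ as a vector space. Choose a basis of $C$ and an orthonormal basis of $\g$, and order the resulting basis $\{y_c(-m)\}$ of $\nil_-\otimes C$. By the PBW theorem, a non-zero singular vector $v\in W$ can be written as a finite sum
\[
v=\sum_YYw_Y.
\]
Here the $Y$ are distinct ordered monomials in this basis, and the $w_Y$ are non-zero vectors in the image of $\U(\nil_-\otimes E)U$, for one finite-dimensional ideal $E$. We must show that only $Y=1$ occurs.

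Let $J$ be a cofinite ideal with $(\g\otimes J)U=0$, and put $N=J\cap E^\perp$. This ideal is cofinite, and $\gh\otimes N$ commutes with $\gh\otimes E$. Hence
\begin{equation}\label{killed}
(\borel\otimes N)w_Y=0\quad\text{for all }Y.
\end{equation}

Suppose that the largest weight $d$ of the monomials $Y$ is positive. Among those of weight $d$, choose one of greatest length,
\[
Y_0=y^1_{c_1}(-n_1)\cdots y^k_{c_k}(-n_k).
\]
Let $B$ be a finite-dimensional subspace of $A$ which contains, for each $Y$ that occurs, all products of non-empty subfamilies of the elements of $C$ appearing in $Y$. Let $\phi_i$ be the restriction to $B$ of the functional which is $1$ on $c_i$ and is $0$ on $F$ and on the other basis vectors of $C$. Take $a_1,\dots,a_k\in N$ as in Proposition \ref{independent}, and set
\[
X=y^1_{a_1}(n_1)\cdots y^k_{a_k}(n_k).
\]

Since $\gh\otimes N$ is an ideal, $XY\in\U(\nil_-\otimes A)\,\U(\gh\otimes N)$. Thus, modulo the left ideal generated by $\borel\otimes N$, the product $XY$ is congruent to an element of $\U(\nil_-\otimes A)S(\cent\otimes N)$ of weight $\operatorname{wt}Y-d\le0$. This element is zero if $\operatorname{wt}Y<d$, and lies in $S(\cent\otimes N)$ if $\operatorname{wt}Y=d$. By (\ref{killed}), $XY$ acts on $w_Y$ by a scalar, and it acts on $\vac\in V_A$ by the same scalar.

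For $\operatorname{wt}Y=d$, Lemma \ref{wick} applies. By the choice of the $\phi_i$, the scalar is zero unless $Y$ has the same factors as $Y_0$, that is, unless $Y=Y_0$. For $Y_0$ it is a positive integer. So $Xv$ is a non-zero multiple of $w_{Y_0}$, which is impossible as $v$ is singular.
\end{proof}

For the second step, let $E$, $b_j$, $b^j$ be as in (\ref{dual}), and let $\{x^i\}$ be an orthonormal basis of $\g$. The operator
\[
\Omega=\sum_{n>0}\sum_{i,j}x^i_{b_j}(-n)\,x^i_{b^j}(n)
\]
is defined on every $\N$-graded module. It preserves weights and annihilates singular vectors.

\begin{prop}\label{sugawara}
Let $U$ be an evaluation module, and let $E$ be a finite-dimensional ideal containing no atom. Then $\Omega-d$ is locally nilpotent on the subspace of weight $d$ of $P=\U(\nil_-\otimes E)U\subset M_A(U)$.
\end{prop}

\begin{proof}
The space $P$ is stable under $\borel\otimes A$ and $\gh\otimes E$, hence under $\Omega$. It is annihilated by $\nil_+\otimes E^\perp$. For $y\in\g$, $b\in E$ and $m>0$, formulas (\ref{bracket}) and (\ref{dual}) give
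\begin{align*}
[\Omega,y_b(-m)]=m\,y_b(-m)&+\sum_{n>0}\sum_{i,j}[x^i,y]_{bb_j}(-n-m)\,x^i_{b^j}(n)\\
&+\sum_{n>0}\sum_{i,j}x^i_{b_j}(-n)\,[x^i,y]_{bb^j}(n-m).
\end{align*}
We have $\sum_i[x^i,y]\otimes x^i=-\sum_ix^i\otimes[x^i,y]$. By this and the congruence in Lemma \ref{coproduct}(a), the first sum cancels on $P$ against the terms with $n>m$ of the second.

The terms with $0<n<m$ come from a skew-symmetric tensor, because $\Delta(b)$ is symmetric. Their sum is therefore half the sum of the corresponding commutators. As $\sum_i[x^i,[x^i,y]]=2h^\vee y$, we obtain on $P$
\begin{equation}\label{commutator}
\begin{split}
&[\Omega,y_b(-m)]-m\,y_b(-m)\\
&\qquad=(m-1)h^\vee y_{\varepsilon b}(-m)+\sum_{i,j}x^i_{b_j}(-m)\,[x^i,y]_{bb^j}(0).
\end{split}
\end{equation}

For $c\in E$ put $|c|=\dim Ac$. Then $|ac|\le|c|$ for $a\in A$. The inequality is strict if $a$ is nilpotent and $c\neq0$, since $Aac=Ac$ implies $Aa^nc=Ac$ for all $n$. Let $P_q$ be the span of the vectors
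\[
y^1_{c_1}(-m_1)\cdots y^k_{c_k}(-m_k)u\qquad(k\ge0,\ m_i>0,\ 0\ne c_i\in E,\ u\in U)
\]
with $|c_1|+\cdots+|c_k|\le q$. These spaces exhaust $P$, and $P_q=0$ for $q<0$. Since $(\g\otimes E_0)U=0$, we have
\[
y_c(-m)P_q\subset P_{q+|c|},\qquad(\g\otimes A)P_q\subset P_q,\qquad(\g\otimes E_0)P_q\subset P_{q-1}.
\]

By Lemma \ref{coproduct}(b), $\varepsilon$ is nilpotent, and the last sum in (\ref{commutator}) is a sum of operators $x_c(-m)x'_{c'}(0)$ in which either $c\in E_0b$, or $c\in Ab$ and $c'\in E_0$. So for $b\ne0$ the right side of (\ref{commutator}) maps $P_q$ into $P_{q+|b|-1}$. As $\Omega U=0$, induction on $k$ shows that $\Omega-d$ maps the vectors of weight $d$ in $P_q$ into $P_{q-1}$. The assertion follows.
\end{proof}

We can now prove the two main results of this section.

\begin{thm}\label{noatom}
Assume that $A$ has no atom. Then $M_A(U)=L_A(U)$ for every evaluation module $U$. In particular, $M_A(U)$ is irreducible whenever $U$ is, and the vertex algebra $V_A$ is simple.
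\end{thm}

\begin{proof}
Let $v\in M_A(U)$ be singular of weight $d>0$. By Propositions \ref{confine} and \ref{sugawara}, $v$ is annihilated by a power of $\Omega-d$, for a suitable $E$. Since $\Omega v=0$, we get $v=0$.
\end{proof}

For an atom $e$, the algebra $\gh\otimes e\cong\gh$ is a direct summand of $\gh\otimes A$, and $V_A=V_\gh(\gamma(e),0)\otimes V_{A(1-e)}$. Let $N^e$ denote the ideal $N_{\gamma(e)}\otimes V_{A(1-e)}$ of $V_A$.

\begin{thm}\label{maximal}
The maximal graded submodule of $V_A$ is $\sum_eN^e$, where $e$ runs over the atoms of $A$. Consequently, $V_A$ is simple if and only if none of the numbers $\ell=\gamma(e)$ satisfies {\rm(\ref{GKcond})}.
\end{thm}

\begin{proof}
The submodule $\sum_eN^e$ is graded and lies in positive weights. So it suffices to show that each singular vector $v$ of $W=V_A/\sum_eN^e$ is a multiple of $\vac$.

By Proposition \ref{confine}, $v\in\U(\nil_-\otimes E)\vac$ for a finite-dimensional ideal $E$. Let $e_1,\dots,e_s$ be the atoms in $E$, and $f$ their sum. Then $E=Af\oplus E'$, where $E'=E(1-f)$ contains no atom. Form $\Omega$ for the ideal $E'$ of $A(1-f)$; it commutes with $\gh\otimes Af$. Write
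\[
v=\sum_{d\ge0}v_d,\qquad v_d\in\U(\nil_-\otimes Af)\,\U(\nil_-\otimes E')_{(d)}\vac,
\]
where the subscript $(d)$ indicates the weight. By Proposition \ref{sugawara}, $v_d$ is annihilated by a power of $\Omega-d$. Since $\Omega v=0$, we have $v=v_0$.

The space $\U(\nil_-\otimes Af)\vac\subset W$ is a non-zero quotient of $\bigotimes_iL_\gh(\gamma(e_i),0)$. The singular vectors of this tensor product are the multiples of the vacuum. It is therefore irreducible and equal to its quotient, and $v\in\C\vac$. The last assertion now follows from \cite{GK}.
\end{proof}

\begin{coro}\label{tensor}
Let $A=\C e_1\oplus\cdots\oplus\C e_s\oplus A'$, where $e_1,\dots,e_s$ are all the atoms of $A$ and $A'=A(1-\sum e_i)$. Put $\ell_i=\gamma(e_i)$. For $\g$-modules $U_1,\dots,U_s$ and an evaluation $\g\otimes A'$-module $U'$,
\[
L_A(U_1\otimes\cdots\otimes U_s\otimes U')\cong\bigotimes_{i=1}^sL_\gh(\ell_i,U_i)\otimes M_{A'}(U').
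\]
\end{coro}

\begin{proof}
The right side is a graded quotient of the induced module, with the same top. Its space of singular vectors is the tensor product of those of the factors. By Theorem \ref{noatom}, this is the top.
\end{proof}

\begin{rem}
Theorem \ref{noatom} does not hold for arbitrary $U$. If $u\in U$ is a highest weight vector on which each $\theta^\vee\otimes a$ acts as $\gamma(a)$, then the vectors $(e_\theta)_a(-1)u$ are singular.
\end{rem}

\section{The simple toroidal vertex algebras $L(\psi,0)$}

In this section we apply the preceding results to $\tau=\gh\otimes L_r$, and obtain a realization and defining relations of $L(\psi,0)$.

We first recall what we need from \cite{KLTW}. The toroidal vertex algebras below are generated by the vacuum as modules over themselves. Such an algebra is the same as a vertex algebra with a $\Z^r$-grading which is additive under all products $u_kv$. Its toroidal ideals are the $\Z^r$-graded ideals, and its toroidal modules are the modules, with no grading required, for the underlying vertex algebra (\cite{KLTW}, Theorem 2.12, Proposition 3.6, Corollary 3.7). We give $\gh\otimes\bdt^\m$ the degree $\m$; the opposite sign is used in \cite{KLTW}.

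From now on, $\psi:\Sc\to L_r$ is any graded homomorphism with graded simple image, and $\gamma$ is the functional on $L_r$ with $\psi(\cent\otimes\bdt^\m)=\gamma(\bdt^\m)\bdt^\m$. Thus
\[
Z=\operatorname{Im}\psi=\bigoplus_{\n\in\Lambda}\C\bdt^\n
\]
for a subgroup $\Lambda$ of $\Z^r$, which need not have finite index. Put $Q=\Z^r/\Lambda$.

The vertex algebra $V(\psi,0)$ is the $\tau$-module induced from $Z$, on which $\borel\otimes L_r$ acts by zero and $\Sc$ acts through $\psi$. Its quotient by the relations $\bdt^\n=\vac$ $(\n\in\Lambda)$ is the vacuum $\tau$-module $\overline V$ of level $\gamma$. As vector spaces,
\begin{equation}\label{pbw}
V(\psi,0)=\U(\nil_-\otimes L_r)\otimes Z,\qquad\overline V=\U(\nil_-\otimes L_r).
\end{equation}
By definition, $L(\psi,0)$ is the quotient of $V(\psi,0)$ by its unique maximal ideal graded by weight and degree. Likewise $L^0(\psi,0)=\overline V/K$, where $K$ is the maximal weight-graded submodule, which is an ideal (\cite{KLTW}, Lemmas 4.20 and 4.23).

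For a $Q$-graded space $W$, let $W[\m]$ be the component of degree $\m+\Lambda$, and set
\[
W^\sim=\bigoplus_{\m\in\Z^r}W[\m]\otimes\bdt^\m\subset W\otimes L_r.
\]
The vertex algebra $\overline V$ is $Q$-graded. So is $K$, since it consists of those $v$ such that $uv$ has no component along $\vac$ for any homogeneous $u\in\U(\tau)$. Let $\pi:V(\psi,0)\to\overline V$ be the quotient map. For integrable $\psi$, the next lemma corresponds to Lemmas 6.7 and 6.8 of \cite{KLTW}.

\begin{lem}\label{loop}
The map sending $v$ of degree $\m$ to $\pi(v)\otimes\bdt^\m$ is an isomorphism $V(\psi,0)\cong\overline V^{\,\sim}$. Under it, $J\mapsto J^\sim$ is a bijection from the $Q$-graded ideals of $\overline V$ onto the $\Z^r$-graded ideals of $V(\psi,0)$, with inverse given by $\pi$.
\end{lem}

\begin{proof}
The map is a homomorphism of graded vertex algebras. By (\ref{pbw}), $\pi$ maps the component of degree $\m$ bijectively onto $\overline V[\m]$, so it is an isomorphism. Clearly $\pi(J^\sim)=J$. A graded ideal $J'$ of $V(\psi,0)$ is stable under the invertible elements $\bdt^\n$, $\n\in\Lambda$. Hence its components of degrees $\m$ and $\m+\n$ have the same image under $\pi$, and $J'=\pi(J')^\sim$.
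\end{proof}

Let $I_\gamma=\{f\in L_r\mid\gamma(fL_r)=0\}$. The algebra $A=L_r/I_\gamma$ is Noetherian, and $\gamma$ induces on it a non-degenerate functional. As in Corollary \ref{tensor}, write
\[
A=\C e_1\oplus\cdots\oplus\C e_s\oplus A',\qquad\ell_i=\gamma(e_i).
\]
Choose $f_i\in L_r$ with image $e_i$. For $v\in V_\gh(\ell_i,0)$, written in a PBW basis, let $v^{(i)}\in\overline V$ be obtained by replacing each factor $x(-n)$ by $x_{f_i}(-n)$.

\begin{thm}\label{structure}
For every $\psi$ there are isomorphisms
\[
L^0(\psi,0)\cong\bigotimes_{i=1}^sL_\gh(\ell_i,0)\otimes V_{A'},\qquad L(\psi,0)\cong L^0(\psi,0)^\sim
\]
of vertex algebras and of toroidal vertex algebras, respectively. If $G_i$ generates the ideal $N_{\ell_i}$, then the ideal $K$ is generated by
\[
G=\{x_f(-1)\vac\mid x\in\g,\ f\in I_\gamma\}\cup\{v^{(i)}\mid v\in G_i,\ 1\le i\le s\}.
\]
The kernel of $V(\psi,0)\to L(\psi,0)$ is generated by the vectors $w[\m]\otimes\bdt^\m$, where $w\in G$, $\m\in\Z^r$, and $w[\m]$ is the component of $w$ in $\overline V[\m]$.
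\end{thm}

\begin{proof}
The vectors $x_f(-1)\vac$, $f\in I_\gamma$, generate the ideal $(\gh\otimes I_\gamma)\overline V$, and the quotient by it is $V_A$. Hence $L^0(\psi,0)=L_A(\C)$. Theorem \ref{maximal} now gives the first isomorphism and the generators of $K$.

Since $L_A(\C)$ is an irreducible $\tau$-module, $K$ is a maximal ideal. By Lemma \ref{loop}, $K^\sim$ is maximal among the $\Z^r$-graded ideals of $V(\psi,0)$. It is also graded by weight, so it is the kernel of $V(\psi,0)\to L(\psi,0)$. This gives the second isomorphism. Finally, the vectors $w[\m]\otimes\bdt^\m$ generate a graded ideal whose image under $\pi$ is $K$. By Lemma \ref{loop} this ideal is $K^\sim$.
\end{proof}

\begin{coro}\label{simple}
The toroidal vertex algebra $V(\psi,0)$ is simple if and only if $I_\gamma=0$, that is, if and only if the function $\m\mapsto\gamma(\bdt^\m)$ satisfies no non-trivial linear recurrence with constant coefficients.
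\end{coro}

\begin{proof}
If $I_\gamma\ne0$, then $K\ne0$. If $I_\gamma=0$, then $A=L_r$ has no atom, and $K=0$.
\end{proof}

\begin{example}
Let $\ell\ne0$.

(1) If $\gamma(\bdt^\m)=\ell\delta_{\m,0}$, then $\Lambda=0$ and $I_\gamma=0$. So $V(\psi,0)$ is simple, even when $\ell$ is a positive integer or $\ell=-h^\vee$.

(2) Let $\gamma(\bdt^\m)=\sum_\bda p_\bda(\m)\bda^\m$, a finite sum over distinct points with non-zero polynomials $p_\bda$. Then $A$ is finite-dimensional, and its local factor at $\bda$ is dual to the span of the translates of $p_\bda$. The atoms correspond to the constant polynomials $p_\bda$, and these constants are the levels $\ell_i$.

(3) Let $r=2$ and $\gamma(\bdt^\m)=\delta_{m_1,0}+\ell c^{m_2}$ with $c\ne0$. If $c\ne1$, then $A=\C\oplus\C[t_1^{\pm1}]$ and $L^0(\psi,0)=L_\gh(\ell,0)\otimes V_{\C[t_1^{\pm1}]}$. If $c=1$, the point $(1,c)$ lies on the curve $t_2=1$, and $L^0(\psi,0)=V_A$ with $A=\C[t_1^{\pm1}]$.
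\end{example}

\section{Modules and irreducible modules for $L(\psi,0)$}

In this section $\psi$ is still arbitrary. We first characterize all $L(\psi,0)$-modules and then turn to the irreducible ones.

Call a $\tau$-module \emph{smooth} if $x_f(n)w=0$ for large $n$, for all $x\in\g$, $f\in L_r$ and all vectors $w$; the bound may depend on $f$. The $\overline V$-modules are exactly the smooth $\tau$-modules of level $\gamma$ (\cite{LL}, Section 6.2). By Theorem \ref{structure}, such a module $M$ is an $L^0(\psi,0)$-module if and only if
\begin{itemize}
\item[(M1)] $(\gh\otimes I_\gamma)M=0$, and
\item[(M2)] for each $i$, the action of $\gh\otimes e_i$ makes $M$ an $L_\gh(\ell_i,0)$-module.
\end{itemize}
The $i$th condition in (M2) is empty unless $\ell_i$ satisfies (\ref{GKcond}). If $\ell_i$ is a positive integer, it says that $M$ is integrable over $\gh\otimes e_i$.

By the commutator formula, a $V(\psi,0)$-module is a smooth $\tau$-module annihilated by $\ker\psi$, and the action of $\tau$ determines its vertex operators. Let $W$ be any smooth $\tau$-module with $(\ker\psi)W=0$. It is a $Z$-module, and we make $W^\natural=L_r\otimes_ZW$ a $\tau$-module by
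\[
(u\otimes\bdt^\m)(f\otimes w)=\bdt^{-\m}f\otimes(u\otimes\bdt^\m)w\qquad(u\in\gh).
\]
Then $W^\natural$ is smooth of level $\gamma$. It is $Q$-graded by $W^\natural[\m]=\bdt^{-\m}\otimes W$, and the action of $\tau$ commutes with multiplication by $L_r$.

Let $\mathcal C$ be the category of $Q$-graded $L^0(\psi,0)$-modules equipped with a commuting action of $L_r$ in which $\bdt^\m$ has degree $-\m+\Lambda$. The equivalence below is an instance of the familiar argument for strongly graded rings (cf.\ \cite{D}).

\begin{thm}\label{allmodules}
The $L(\psi,0)$-modules are exactly the smooth $\tau$-modules $W$ such that $(\ker\psi)W=0$ and $W^\natural$ satisfies {\rm(M1)} and {\rm(M2)}. The functor $W\mapsto W^\natural$ is an equivalence from $\Mod L(\psi,0)$ to $\mathcal C$, with quasi-inverse $M\mapsto M[0]$.
\end{thm}

\begin{proof}
Let $W$ be smooth with $(\ker\psi)W=0$. Then $W^\natural$ is a module for $\overline V\otimes L_r$, and the subalgebra $\overline V^{\,\sim}=V(\psi,0)$ preserves each of its homogeneous components. On $W^\natural[0]=W$ we get the $V(\psi,0)$-module structure
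\[
Y_W(v\otimes\bdt^\m,x)=\bdt^\m Y_{W^\natural}(v,x)|_W\qquad(v\in\overline V[\m]),
\]
which induces the given action of $\tau$. Since $W^\natural=L_rW$ and $\bdt^\m$ is invertible, $K^\sim$ annihilates $W$ if and only if $K$ annihilates $W^\natural$. This proves the first assertion.

For $M$ in $\mathcal C$, the same formula makes $M[0]$ a module for $L^0(\psi,0)^\sim=L(\psi,0)$. The multiplication map $M[0]^\natural\to M$ is a morphism in $\mathcal C$. It is bijective because each $\bdt^{-\m}:M[0]\to M[\m]$ is.
\end{proof}

Set
\[
T=(\C^\times)^r,\qquad\Gamma=\{g\in T\mid g^\n=1\text{ for all }\n\in\Lambda\}.
\]
For $\z\in T$, let $\sigma_\z$ be the automorphism $u\otimes\bdt^\m\mapsto\z^\m u\otimes\bdt^\m$ of $\tau$, and let $W_\z$ be the pull-back of a $\tau$-module $W$ by $\sigma_\z$. An element $g\in\Gamma$ defines an automorphism of $L^0(\psi,0)$, equal to $g^\m$ on $L^0(\psi,0)[\m]$. So $W_g$ is an $L^0(\psi,0)$-module whenever $W$ is.

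\begin{thm}\label{twists}
The irreducible $L(\psi,0)$-modules are exactly the modules $W_\z$, where $\z\in T$ and $W$ is an irreducible smooth $\tau$-module of level $\gamma$ satisfying {\rm(M1)} and {\rm(M2)}. Moreover, $W_\z\cong W'_{\z'}$ if and only if $\z=g\z'$ and $W'\cong W_g$ for some $g\in\Gamma$.
\end{thm}

\begin{proof}
Define a surjective homomorphism $\pi_\z:L(\psi,0)\to L^0(\psi,0)$ by $v\otimes\bdt^\m\mapsto\z^\m v$. We have $L(\psi,0)=\bigoplus_\m L^0(\psi,0)[\m]\otimes\bdt^\m Z$, with $\m$ running over representatives of $Q$. Hence $\ker\pi_\z$ is generated by the elements $\bdt^\n-\z^\n\vac$, $\n\in\Lambda$. Pull-back by $\pi_\z$ is the operation $W\mapsto W_\z$. It therefore identifies $L^0(\psi,0)$-modules with those $L(\psi,0)$-modules on which $Z$ acts by evaluation at $\z$.

An irreducible $L(\psi,0)$-module has countable dimension, so by Schur's lemma $Z$ acts on it by a character. As $\C^\times$ is divisible, this character is evaluation at some $\z\in T$. This gives the first assertion. If $W_\z\cong W'_{\z'}$, comparing the actions of $Z$ shows that $g=\z/\z'\in\Gamma$, and twisting by the inverse of $\z'$ gives $W_g\cong W'$. The converse is clear.
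\end{proof}

Twisting preserves $\N$-gradability and the top. To make the classification explicit, let $X\subset T$ be the zero set of $I_\gamma$. Then
\[
X=\{\bda_1,\dots,\bda_s\}\sqcup X',
\]
where $\bda_i$ is the point at which $e_i$ takes the value $1$, and $X'$ is the set of characters of $A'$.

Let $P_+$ be the set of dominant integral weights of $\g$, and $U(\lambda)$ the irreducible module of highest weight $\lambda\in P_+$. Let $P(\ell)$ be the set of $\lambda\in P_+$ for which $L_\gh(\ell,U(\lambda))$ is an $L_\gh(\ell,0)$-module. Thus $P(\ell)=P_+$ if (\ref{GKcond}) fails, and $P(\ell)=\{\lambda\in P_+\mid\la\lambda,\theta\ra\le\ell\}$ if $\ell$ is a positive integer \cite{FZ}.

\begin{de}
Let $\mathcal P(\psi)$ be the set of finitely supported maps $\mu:X\to P_+$ with $\mu(\bda_i)\in P(\ell_i)$ for all $i$. For $\mu\in\mathcal P(\psi)$ set
\[
W(\mu)=\bigotimes_{i=1}^sL_\gh\big(\ell_i,U(\mu(\bda_i))\big)\otimes M_{A'}\Big(\bigotimes_{\p\in X'}U(\mu(\p))\Big),
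\]
where $\g\otimes A'$ acts on $U(\mu(\p))$ by evaluation at $\p$.
\end{de}

The group $\Gamma$ fixes $\gamma$. So it preserves $X$ and permutes the points $\bda_i$, keeping their levels. It acts on $\mathcal P(\psi)$ by $(g\mu)(g\p)=\mu(\p)$.

\begin{thm}\label{ordinary}
{\rm(a)} The irreducible $\N$-gradable $L(\psi,0)$-modules are exactly the modules $L_A(U)_\z$, where $\z\in T$ and $U$ is an irreducible $\g\otimes A$-module such that, for each $i$, $L_\gh(\ell_i,U|_{\g\otimes e_i})$ is an $L_\gh(\ell_i,0)$-module.

{\rm(b)} Those with finite-dimensional top are exactly the modules $W(\mu)_\z$ with $\mu\in\mathcal P(\psi)$ and $\z\in T$. We have $W(\mu)_\z\cong W(\mu')_{\z'}$ if and only if $(\mu',\z')=(g\mu,g^{-1}\z)$ for some $g\in\Gamma$. Thus their isomorphism classes are parametrized by $(\mathcal P(\psi)\times T)/\Gamma$.
\end{thm}

\begin{proof}
(a) By Theorem \ref{twists}, we must decide when $L_A(U)$ satisfies (M2). Put $W^i=\U(\gh\otimes e_i)U\subset L_A(U)$. It is annihilated by $\nil_+\otimes A(1-e_i)$, so its singular vectors for $\gh\otimes e_i$ are singular in $L_A(U)$ and lie in $U$. Hence $W^i\cong L_\gh(\ell_i,U|_{\g\otimes e_i})$. Also
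\[
L_A(U)=\U\big(\gh\otimes A(1-e_i)\big)W^i
\]
is, as a $\gh\otimes e_i$-module, a sum of homomorphic images of $W^i$. So it is an $L_\gh(\ell_i,0)$-module if and only if $W^i$ is.

(b) The finite-dimensional irreducible $\g\otimes A$-modules are the evaluation modules $\bigotimes_{\p\in X}U(\mu(\p))$ with $\mu:X\to P_+$ finitely supported, and these are pairwise non-isomorphic (see \cite{CFK}). For such a module $U$, the condition in (a) reads $\mu\in\mathcal P(\psi)$, and Corollary \ref{tensor} gives $L_A(U)=W(\mu)$. Twisting by $g\in\Gamma$ turns evaluation at $\p$ into evaluation at $g\p$, so $W(\mu)_g\cong W(g\mu)$. It remains to apply Theorem \ref{twists}.
\end{proof}

\section{The module category in the integrable case}

In this section we return to the setting of \cite{KLTW}, Section 6, and pass from irreducible modules to arbitrary ones.

Non-zero elements of $\nil_-\otimes A'$ act injectively on $V_{A'}$. So Theorem \ref{structure} shows that $L^0(\psi,0)$ is integrable exactly when $A'=0$ and all $\ell_i$ are positive integers, in agreement with Theorem 5.4 of \cite{KLTW}. We assume this, and we exclude the trivial case $s=0$, in which $L(\psi,0)=\C$.

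The set $\mathcal P(\psi)$ is now finite. So is $\Gamma$, which acts freely on $X=\{\bda_1,\dots,\bda_s\}$. For $\mu\in\mathcal P(\psi)$, let $\Gamma_\mu$ be its stabilizer, and set
\[
\Lambda_\mu=\{\m\in\Z^r\mid g^\m=1\text{ for all }g\in\Gamma_\mu\},\qquad Z_\mu=\bigoplus_{\m\in\Lambda_\mu}\C\bdt^\m.
\]
As $\Lambda_\mu$ has finite index, $Z_\mu$ is a Laurent polynomial ring in $r$ variables.

Fix a highest weight vector $w_\mu$ in each $W(\mu)$. Since $W(g^{-1}\mu)_g\cong W(\mu)$, there is for $g\in\Gamma$ a unique linear bijection $\varphi_g:W(\mu)\to W(g^{-1}\mu)$ with
\[
\varphi_g(w_\mu)=w_{g^{-1}\mu},\qquad\varphi_g\,u=\sigma_g(u)\,\varphi_g\quad(u\in\tau).
\]
By uniqueness $\varphi_g\varphi_h=\varphi_{gh}$. Let $g\in\Gamma_\mu$ act on $W(\mu)\otimes L_r$ by $w\otimes\bdt^\m\mapsto\varphi_g(w)\otimes g^{-\m}\bdt^\m$. The space of invariants
\[
\mathbb W(\mu)=(W(\mu)\otimes L_r)^{\Gamma_\mu}
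\]
is a module for $L(\psi,0)\subset L^0(\psi,0)\otimes L_r$, with a commuting action of $Z_\mu$.

\begin{thm}\label{integrable}
Let $\mathcal R$ be a set of representatives of the $\Gamma$-orbits in $\mathcal P(\psi)$. Then
\[
\prod_{\mu\in\mathcal R}\Mod Z_\mu\longrightarrow\Mod L(\psi,0),\qquad(B_\mu)_\mu\longmapsto\bigoplus_{\mu\in\mathcal R}\mathbb W(\mu)\otimes_{Z_\mu}B_\mu,
\]
is an equivalence of categories.
\end{thm}

\begin{proof}
By Theorem \ref{allmodules} it suffices to describe $\mathcal C$. Since $\Gamma$ is the dual of the finite group $Q$, the grading of an object $M$ amounts to an action of $\Gamma$ such that
\[
g\,u=\sigma_g(u)\,g\quad(u\in\tau),\qquad g\,\bdt^\m=g^{-\m}\bdt^\m g.
\]
Here $g$ acts on $M[\m]$ by the scalar $g^\m$, and $M[0]=M^\Gamma$.

By \cite{DLM}, every module for $\bigotimes_iL_\gh(\ell_i,0)$ is a direct sum of the modules $W(\mu)$. Hence, functorially,
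\[
M=\bigoplus_{\mu\in\mathcal P(\psi)}W(\mu)\otimes H_\mu,\qquad H_\mu=\Hom_\tau(W(\mu),M).
\]
By Schur's lemma, a commuting action of $L_r$ is an $L_r$-module structure on each $H_\mu$. Likewise, the action of $g$ has the form $\varphi_g\otimes\rho_g$, where the bijections $\rho_g:H_\mu\to H_{g^{-1}\mu}$ are subject only to $\rho_g\rho_h=\rho_{gh}$ and $\rho_g\bdt^\m=g^{-\m}\bdt^\m\rho_g$.

Such a system is induced from the spaces $H_\mu$, $\mu\in\mathcal R$, with their actions of $L_r$ and $\Gamma_\mu$, and these can be prescribed freely. In other words, each $H_\mu$ is an arbitrary $\Z^r/\Lambda_\mu$-graded $L_r$-module. The $\bdt^\m$ permute its components transitively and bijectively. So $H_\mu\mapsto B_\mu=H_\mu^{\Gamma_\mu}$ is an equivalence onto $\Mod Z_\mu$, with quasi-inverse $B_\mu\mapsto L_r\otimes_{Z_\mu}B_\mu$. Finally,
\[
M^\Gamma\cong\bigoplus_{\mu\in\mathcal R}(W(\mu)\otimes H_\mu)^{\Gamma_\mu}\cong\bigoplus_{\mu\in\mathcal R}\mathbb W(\mu)\otimes_{Z_\mu}B_\mu,
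\]
which identifies the functor.
\end{proof}

The irreducible modules correspond to the maximal ideals of the rings $Z_\mu$. The Koszul resolution therefore gives:

\begin{coro}
Under the assumptions of this section, $\Mod L(\psi,0)$ has global dimension $r$. For irreducible modules $W$ and $W'$, the space $\operatorname{Ext}^n(W,W')$ has dimension $\binom rn$ if $W\cong W'$, and is zero otherwise.
\end{coro}

\end{document}
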